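\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Wel}{\mathrm{Wel}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\md}{m_{\mathrm{design}}}
\newcommand{\mr}{m_{\mathrm{run}}}
\newcommand{\eps}{\epsilon}

\begin{document}

\begin{titlepage}
\title{Non-truthful Mechanisms with and without Run-Time Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
This paper studies how many equilibrium bids are needed to design and run a nearly optimal winner-pays-bid or all-pay mechanism. For $n$ agents with values in $[0,1]$ and additive loss $\eps$, Hartline and Taggart use $\tilde O(n^{28}/\eps^{20})$ samples at design time and $O(n^4/\eps^3)$ at run time, and they assume regularity for revenue. We remove regularity and lower the total to $\tilde O(n^3/\eps^2)$, the rate known for truthful mechanisms, in every single-parameter environment. In downward-closed environments we eliminate run-time samples, and we show that in general environments all-pay revenue maximization with finite bid sets cannot do without them. If bids may be fine enough to carry forecasts of other bids, the total number of samples needed for revenue is $\Theta(1/\eps)$. All our guarantees hold in every equilibrium.
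\end{abstract}
\end{titlepage}

\section{Introduction}

A designer who must use winner-pays-bid or all-pay payments faces two difficulties that a truthful designer does not. Her data are equilibrium bids, which depend on the mechanism that produced them. Moreover, an error in her estimate of one population changes the bids of the others, and these changes can feed on each other until the equilibrium is far from the one she intended.

\citet{HT19} overcame both difficulties with \emph{surrogate-ranking mechanisms}, which rank each bid against fresh bids from the same population. Their mechanisms need two kinds of data: \emph{design-time} samples to choose parameters, and \emph{run-time} samples, drawn from the mechanism's own equilibrium, at every execution. They left open the best sample bounds and the tradeoff between the two kinds of samples, and they pointed to the removal of run-time samples as a hard problem. This paper takes up these questions.

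\paragraph{Problem Statement}
We work with the problem of \citet{HT19}. There are $n$ agents with independent values in $[0,1]$, and an arbitrary set system specifies who can be served together. The objective is welfare or revenue. Given $\eps,\delta\in(0,1/3]$, we seek a family of winner-pays-bid (or all-pay) mechanisms with the following properties.
\begin{enumerate}[C1.]
\item A mechanism is selected using $\md$ bid profiles drawn from an arbitrary equilibrium of an arbitrary member of the family.
\item An execution of the selected mechanism uses $\mr$ bid profiles drawn from its own equilibrium.
\item With probability at least $1-\delta$ over the selection, the mechanism has an equilibrium, and every equilibrium has expected performance within $\eps$ of the Bayesian optimum.
\end{enumerate}
The mechanisms of Hartline and Taggart have a unique equilibrium. Quantifying over all equilibria in C3 keeps the force of that guarantee.

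\paragraph{Approach and Results}
Let $k\le n$ be the largest number of agents that can be served together. Table~\ref{tab} lists our upper bounds. Each holds for both payment formats, both objectives, and arbitrary distributions on $[0,1]$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
 & Environment & $\md$ & $\mr$\\
\hline
\citet{HT19} & any & $\tilde O(n^{28}\eps^{-20}\delta^{-2})$ & $O(n^4\eps^{-3})$\\
\hline
Theorem~\ref{thm:srm} & any & $\tilde O(nk^4\eps^{-4})$ & $\tilde O(nk^2\eps^{-2})$\\
Theorem~\ref{thm:truthfulrate} & any & $0$ & $\tilde O(nk^2\eps^{-2})$\\
Theorem~\ref{thm:norun} & downward closed & $\tilde O(n^3k^2\eps^{-5})$ & $0$\\
\hline
Theorem~\ref{thm:optimal} (forecasts) & any & $0$ & $\lceil 1/\eps\rceil$\\
Theorem~\ref{thm:norunopt} (forecasts) & downward closed & $O(\eps^{-2}\log(n/\delta))$ & $0$\\
\hline
\end{tabular}
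\caption{Sample bounds. The first row requires regular distributions for revenue. The notation $\tilde O$ hides factors polylogarithmic in $n$, $1/\eps$ and $1/\delta$.}
\label{tab}
\end{table}

Theorem~\ref{thm:srm} stays within the surrogate-ranking family, apart from a small amount of exploration. It rests on a sharper bound on representation error and a new estimator.

The other bounds use what we call \emph{terraced mechanisms}. An agent in such a mechanism faces an allocation rule shaped like a staircase with slightly curved steps. The heights of the steps depend on her competitors, but the designer controls their curvature. The agent's position on her step therefore reveals her value, whatever the others do. Combined with ranking, this matches the truthful sample complexity (Theorem~\ref{thm:truthfulrate}).

Terraces also let us dispense with run-time samples (Theorem~\ref{thm:norun}). An agent's own service is decided by the step she pays for, while her competitors' service is decided by the value she reveals. This breaks the feedback between populations. The construction needs downward closure, and some such condition is necessary. For a public project, every all-pay mechanism with finite bid sets and no run-time samples has an equilibrium with revenue at most $1$, even when the designer knows the distributions and the optimum is at least $n/2$ (Theorem~\ref{thm:impossible}).

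The last two rows determine the optimum of the problem as posed. Conditions C1--C3 do not prevent a bid from carrying a forecast of other bids, and agents in equilibrium can forecast accurately. For revenue, the first of these bounds is optimal up to a constant factor, and the second is optimal in $\eps$ (Theorem~\ref{thm:lower}). These two mechanisms extract the prior from the agents and need exponentially fine bids, so we do not propose them for use. The mechanisms of Theorems~\ref{thm:srm}, \ref{thm:truthfulrate} and~\ref{thm:norun} learn about the distributions only from samples. All terraced mechanisms do rely on agents responding to small incentives.

\paragraph{Related Work}
We know of no earlier improvement on the bounds of \citet{HT19}. Their inference step is due to Chawla, Hartline and Nekipelov \citep[see][]{CHNS}, from whom we take the idea of mixing in an exploratory position auction. \citet{FL20} learn utilities and equilibria of fixed non-truthful auctions from value samples. \citet{HJNZ19} invert bids against a published allocation rule in repeated markets and obtain approximate incentives. The price schedules of Section~\ref{sec:norun} are a pessimistic version of their single-agent implementation.

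For truthful revenue maximization in general environments, \citet{CHMY23} show that $\tilde O(nk^2/\eps^2)$ value samples suffice. They also prove a matching lower bound, in a model that allows fractional allocations. Our analysis of representation error borrows from them and from \citet{GHZ19} the method of shifting quantiles pessimistically and measuring the shift in Hellinger distance.

Several of our tools come from implementation theory. Eliciting preferences through a rarely used lottery goes back to \citet{AM92}, and hiding a message in the last digits of a bid is folklore. \citet{CR05} and \citet{ACM12} obtain the prior from the bidders, the latter with scoring rules \citep{Bri50}. In our setting the payment format is fixed, so all such rewards must be paid in allocation probability, subject to feasibility. Our impossibility result uses a potential function \citep{MS96} and is akin to results on the cost of coordination in contracting \citep{Seg03,Cha25}.

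\paragraph{Organization}
Section~\ref{sec:prelim} fixes notation and states four elementary lemmas. Section~\ref{sec:srm} improves the analysis of surrogate ranking, and Section~\ref{sec:terrace} introduces terraced mechanisms. Sections~\ref{sec:run} and~\ref{sec:norun} give the sample bounds with and without run-time samples.

\section{Preliminaries}\label{sec:prelim}

Agent $i$ has a value drawn independently from a distribution $F_i$ on $[0,1]$, and her utility is quasilinear. Let $S_i(z)$ be the probability that her value exceeds $z$. Her \emph{value function} is $v_i(q)=\inf\{z\ge0: S_i(z)\le q\}$, so a uniform \emph{quantile} $q$ yields a value with law $F_i$, and $v_i(1)=0$. We drop the index $i$ when it is clear, and write $L=\ln(n/\eps)$.

The feasible allocations form a set $\X\subseteq\{0,1\}^n$. An agent whose allocation is constant on $\X$ can be deleted. We may therefore fix, for each $i$, a feasible allocation $x^{i+}$ that serves $i$ and one $x^{i-}$ that does not.

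\paragraph{The Benchmark}
A rule $f:[0,1]^n\to\X$ is \emph{monotone} if each $f_i$ is nondecreasing in $v_i$. Its \emph{threshold} $\tau_i(v_{-i})$ is the infimum of the values at which $i$ is served. Let $\Perf(f,F)$ be the expectation of $\sum_i v_if_i$ (welfare) or of $\sum_i\tau_if_i$ (revenue). Both sums lie in $[0,k]$. The Bayesian optimum is $\OPT(F)=\sup_f\Perf(f,F)$ \citep{Mye81,MS10}.

If $F$ has finite support, the optimum is attained by maximizing $\sum_i\phi_i(v_i)x_i$, with ties broken by any fixed order on $\X$, and charging each winner her lowest winning support point \citep{Elk07}. Here $\phi_i$ is the identity for welfare and the ironed virtual value for revenue. In both cases it is nondecreasing and $\phi_i(z)\le z$.

The four lemmas below are proved in Appendix~\ref{app:prelim}. The first is a standard form of revenue monotonicity \citep[cf.][]{DHP16}.

\begin{lemma}\label{lem:opt}
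\textup{(a)} Replacing $F$ by $F'$ changes $\Perf(f,\cdot)$ and $\OPT$ by at most $k\,\TV(F,F')$.
\textup{(b)} If $D$ has finite support and its value functions are pointwise at least those of $F$ minus $\beta$, then $\OPT(D)\ge\OPT(F)-k\beta$.
\end{lemma}

We bound total variation through the Hellinger affinity $\int\sqrt{dF\,dF'}$. If each of $n$ pairs of marginals has affinity at least $1-h$, then the products satisfy $\TV\le\sqrt{2nh}$.

\paragraph{Angles}
The \emph{angle} of a quantile $q$ is $\omega(q)=\arcsin\sqrt q$. Put $V_i(\theta)=v_i(\sin^2\theta)$ for $\theta\le\pi/2$, and $V_i(\theta)=0$ for larger $\theta$. We use the inequalities
\begin{equation}\label{eq:angle}
|\sqrt q-\sqrt{q'}|\le|\omega(q)-\omega(q')|\le\arcsin\sqrt{|q-q'|}.
\end{equation}
Among $m$ samples sorted from strongest to weakest, the \emph{sample at angle $\theta$} is the one in position $\max\{1,\lceil m\sin^2\theta\rceil\}$.

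\begin{lemma}\label{lem:conc}
\textup{(a)} If $Z\sim\mathrm{Bin}(m,q)$, then $\omega(Z/m)-\omega(q)$ is at least $d$ with probability at most $e^{-md^2}$, and likewise for at most $-d$.
\textup{(b)} Let $d\le1/2$. With $m=O(d^{-2}\ln\frac1{d\delta})$ uniform quantiles, with probability $1-\delta$, for every $\theta\in[0,\pi/2]$ the sample at angle $\theta$ has true angle within $d$ of $\theta$.
\end{lemma}

\paragraph{Equilibria}
Every bid set contains $0$. If bid $b$ is served with interim probability $X(b)$, then its expected payment is $bX(b)$ in the winner-pays-bid format and $b$ in the all-pay format. \emph{Equilibrium} means stationary equilibrium in the sense of \citet{HT19}: agents best respond when their competitors' bids and the run-time samples are all drawn from the equilibrium bid distributions. Strategies may be mixed. Without run-time samples this is Bayes-Nash equilibrium. With finite bid sets the populations play a nonatomic game with finitely many actions and continuous payoffs, so an equilibrium exists \citep{Sch73}.

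\begin{lemma}\label{lem:br}
Suppose $X\ge\gamma>0$, and let $b$ be a best response for value $v$. Then $b\le v$, and every best response for a larger value is at least $b$. If $v>0$, then $X(b')-X(b)\le(b'-b)_+/(\gamma v)$ for every bid $b'$.
\end{lemma}

We may thus write equilibrium bids as a nonincreasing function $b(q)$ of the quantile. For a nonincreasing $y:[0,1]\to[0,1]$, define the \emph{nominal} welfare and revenue
\[
\Wel_i(y)=\int_0^1v_i(q)y(q)\,dq,\qquad
\Rev_i(y)=\Wel_i(y)-\int_0^1S_i(z)\,y(S_i(z))\,dz.
\]
Both are linear in $y$. For the indicator of $[0,Q]$ the nominal revenue is $Q\,v_i(Q)$. By linearity, both quantities are nonnegative for every continuous nonincreasing $y$.

\begin{lemma}\label{lem:nominal}
Let $y$ be continuous and nonincreasing. Suppose that in an equilibrium $|X_i(b(q))-y(q)|\le\xi$ for almost every $q$ with $v_i(q)>\eta$. Then agent $i$ contributes at least $\Wel_i(y)-2(\xi+\eta)$ to welfare and $\Rev_i(y)-2(\xi+\eta)$ to revenue.
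\end{lemma}

\section{Surrogate-Ranking Mechanisms}\label{sec:srm}

In this section we improve both sample bounds of \citet{HT19} for their own family.

\begin{definition}[\citealp{HT19}]
A \emph{surrogate-ranking mechanism} (SRM) has surrogate values $\psi_i^1\ge\dots\ge\psi_i^T$ for each agent. It finds the rank $r_i$ of each agent's bid among $T-1$ run-time samples from her population, breaking ties uniformly. It then maximizes $\sum_i\psi_i^{r_i}x_i$ over $\X$, breaking ties by a fixed order.
\end{definition}

Their key observation is that ranks are independent and uniform whatever strategies are played. Given the other ranks, agent $i$ is served exactly when $r_i\le J_i$, for some $J_i\in\{0,\dots,T\}$. Let $Q_1\le\dots\le Q_{T-1}$ be sorted uniform quantiles, with $Q_0=0$ and $Q_T=1$. The \emph{nominal rule} of agent $i$ is $y_i(q)=\Pr[q<Q_{J_i}]$ for $q<1$, extended continuously to $q=1$. It is nonincreasing and $T$-Lipschitz, and it depends only on the surrogate values.

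\begin{theorem}\label{thm:srm}
In every environment, winner-pays-bid and all-pay SRMs with exploration (Section~\ref{sec:inference}) satisfy C1--C3 with $\mr=O(nk^2\eps^{-2}L^2)$ and $\md=O(nk^4\eps^{-4}L^3\ln\frac n{\eps\delta})$.
\end{theorem}

We first show that suitably pessimistic estimates of the value functions give a nearly optimal SRM. We then obtain such estimates from bids.

\subsection{Representation Error}

\begin{definition}
Let $\theta_j=\omega(j/T)$. \emph{Proxies} $s_i^1\ge\dots\ge s_i^T\ge0$ are \emph{$(a,\beta)$-accurate} if
\[
V_i(\theta_j+9a)-\beta\le s_i^j\le V_i(\theta_j+a)\qquad\text{for all $i$ and $j$.}
\]
Let $D_i$ be uniform on the proxies of agent $i$. The \emph{SRM of the proxies} has surrogate values $\psi_i^j=\phi_i(s_i^j)$, where $\phi_i$ is computed for $D_i$.
\end{definition}

\begin{lemma}\label{lem:rep}
Let $a\le1/10$ and $T\ge3/a^2$. The SRM of $(a,\beta)$-accurate proxies has total nominal performance at least
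\[
\OPT(F)-O\big(ka\sqrt{n\ln(1/a)}\big)-k\beta-ne^{-Ta^2}.
\]
\end{lemma}

\begin{proof}
We first compare the SRM with $\OPT(D)$. Let $\zeta=e^{-Ta^2}$. If $s^j>0$, then $\theta_j+a<\pi/2$. For $q=\sin^2(\theta_j+a)$, Lemma~\ref{lem:conc} gives
\[
\Pr[Q_j>q]=\Pr[\mathrm{Bin}(T-1,q)\le j-1]\le\Pr[\mathrm{Bin}(T,q)\le j]\le\zeta .
\]
So for every $j\ge1$ we have $v(Q_j)\ge s^j$ except with probability $\zeta$. As $\E Q_j=j/T$, it follows that
\[
\Rev_i(y_i)=\E[Q_{J_i}v_i(Q_{J_i})]\ge\E[(J_i/T)\,s_i^{J_i}]-\zeta .
\]
The last expectation is the payment of $i$ in the optimal mechanism for $D$. For welfare, the quantile of an agent of rank $j$ is stochastically at most $Q_j$, so her expected value is at least $s^j-\zeta$. For either objective, the nominal performance is at least $\OPT(D)-n\zeta$.

We next compare $\OPT(D)$ with $\OPT(F)$. By \eqref{eq:angle}, $\theta_j-\theta_{j-1}\le a$. The value function of $D_i$ is therefore at least $V_i(\omega(q)+A)-\beta$, where $A=10a$. Let $F_i'$ be the law of $V_i(\omega(q)+A)$ for uniform $q$. Lemma~\ref{lem:opt}(b) gives $\OPT(D)\ge\OPT(F')-k\beta$.

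The angle of a uniform quantile has density $\sin2\theta$. Substituting $u=2\theta+A$, the affinity between this density and its shift by $A$ is
\[
\frac12\int_A^{\pi-A}\!\sqrt{\sin^2u-\sin^2A}\,du
\ge\frac12\int_A^{\pi-A}\!\Big(\sin u-\frac{\sin^2A}{\sin u}\Big)du
=\cos A-\sin^2A\,\ln\cot\frac A2 .
\]
This is at least $1-A^2\ln(4/A)$. Hence $\TV(F,F')\le A\sqrt{2n\ln(4/A)}$, and Lemma~\ref{lem:opt}(a) completes the proof.
\end{proof}

From here through Section~\ref{sec:run}, we fix
\begin{equation}\label{eq:params}
a=\frac{c_0\eps}{k\sqrt{nL}},\qquad\beta=\frac{c_0\eps}k,\qquad
T=\Big\lceil a^{-2}\ln\frac n{c_0\eps}\Big\rceil=O(nk^2\eps^{-2}L^2).
\end{equation}
The absolute constant $c_0$ is small enough that the loss in Lemma~\ref{lem:rep} is at most $\eps/4$.

\subsection{Inference from Bids}\label{sec:inference}

An agent whose nominal rule is constant reveals nothing, so some exploration is needed. Let $\gamma=\eps/(8nk)$. For each $i$, on disjoint events of probability $\gamma$, we replace the outcome by $x^{i+}$ with probability $1-\frac{r_i-1}{2(T-1)}$ and by $x^{i-}$ otherwise. The nominal rule becomes
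\[
x_i(q)=(1-n\gamma)\,y_i(q)+\gamma(1-q/2)+\text{a nonnegative constant}.
\]
It is known to the designer, is at least $\gamma/2$, and has slope at most $-\gamma/2$. Let $p(q)=b(q)$ for all-pay and $p(q)=b(q)x(q)$ for winner-pays-bid. As in \citet{HT19}, the bids given by the payment identity $p(q)=\int_q^1v(u)(-x'(u))\,du$ form an equilibrium.

\begin{lemma}\label{lem:slope}
In every equilibrium, $X(b(q))=x(q)$ for almost every $q$ with $v(q)>0$. For almost all $q<q'$,
\[
v(q')\le\frac{p(q)-p(q')}{x(q)-x(q')}\le v(q).
\]
\end{lemma}

\begin{proof}
If a bid has positive mass, then every higher bid has an allocation larger by a fixed positive amount. By Lemma~\ref{lem:br}, no agent with positive value makes such a bid. This gives the first claim. If $v(q')>0$, the two inequalities say that neither agent gains by imitating the other. If $v(q')=0$, then $p(q')=0$, and every positive bid is served with probability at least $x(S(0))\ge x(q')$. The upper bound follows by letting that bid tend to zero.
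\end{proof}

The quantiles of sampled bids are known only approximately, and $x$ may vary sharply. We therefore measure the slope over a window on which small errors in the endpoints do not matter.

\begin{proof}[Proof of Theorem~\ref{thm:srm}]
Let $\Lambda=\ln(4/(\gamma a)^2)$ and $d=a\beta/\Lambda$. Take enough design-time samples for Lemma~\ref{lem:conc}(b) to hold with accuracy $d$ in all populations, with probability $1-\delta$. This is the stated $\md$.

Fix a population and an index $j$. If $\theta_j+9a>\pi/2$, set $\hat s^j=0$. Otherwise let $\bar\theta=\theta_j+5a$, and for $\rho\in[a,4a]$ define
\[
H(\rho)=x(\sin^2(\bar\theta-\rho)),\qquad G(\rho)=H(\rho)-x(\sin^2(\bar\theta+\rho)).
\]
Both functions are increasing, and $(\gamma a)^2/4\le HG\le1$. The range $[a,4a]$ contains at least $\Lambda/\beta$ non-overlapping intervals of length $2d$. On one of them, say $[\rho-d,\rho+d]$, the function $\ln(HG)$ rises by at most $\beta$. The designer can find it without looking at the data.

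Let $b\ge b'$ be the sampled bids at angles $\bar\theta-\rho$ and $\bar\theta+\rho$, and let $q<q'$ be their true quantiles. The slope in Lemma~\ref{lem:slope} lies in $[V(\theta_j+9a),V(\theta_j+a)]$. It equals
\[
\frac{b-b'}{x(q)-x(q')}\quad\text{(all-pay)}\qquad\text{or}\qquad
b'+\frac{(b-b')\,x(q)}{x(q)-x(q')}\quad\text{(winner-pays-bid)}.
\]
Obtain $\hat s^j$ by replacing the denominator with $G(\rho+d)$, and the factor $x(q)$ in the numerator with $H(\rho-d)$. This underestimates the slope by a factor of at most $e^\beta$, and hence by at most $\beta$. The proxies $s^j=\min_{j'\le j}\hat s^{j'}$ are therefore $(a,\beta)$-accurate.

Select their SRM, with exploration. By Lemmas~\ref{lem:nominal}, \ref{lem:rep} and~\ref{lem:slope}, every equilibrium has performance at least $(1-n\gamma)(\OPT(F)-\eps/4)\ge\OPT(F)-\eps$.
\end{proof}

\section{Terraced Mechanisms}\label{sec:terrace}

In this section we show how to make bids reveal values in any environment, without changing the payment format. Fix a small $\eta>0$ with $1/\eta$ an integer.

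\subsection{Reading Values from Bids}

A bid will consist of a \emph{base bid} $B$, from a finite set containing $0$, and a \emph{tag} $t\in\{0,\eta/2,\eta,\dots,1\}$. A \emph{base rule} maps base bids, tags and run-time samples to a distribution on $\X$. We require that, with everything else fixed, each agent's probability of service is at least $\eta$ and does not depend on her own tag.

\begin{definition}
Given a base rule, let $\lambda$ be $\eta^2/(6n)$ times the smallest gap between two base bids of an agent (or times $1$, if that is smaller). The \emph{terraced mechanism} accepts the bids $b=B+\lambda t^2/2$.
\begin{enumerate}[1.]
\item It draws a provisional outcome from the base rule.
\item For each $i$, on disjoint events of probability $\lambda$, it \emph{tests} $i$. With probability $1-t_i$ the test switches the outcome to $x^{i-}$. With probability $t_i$ it keeps the outcome (winner-pays-bid) or switches it to $x^{i+}$ (all-pay).
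\item It charges according to the payment format.
\end{enumerate}
The \emph{reading} of a bid is $\hat v=\min\{1,B+t\}$ (winner-pays-bid) or $\hat v=t$ (all-pay).
\end{definition}

A bid determines its base bid and its tag. Let $Y(B)$ be an agent's interim allocation under the base rule. Then $|X(b)-Y(B)|\le n\lambda$, and in particular $X\ge\eta/2$.

\begin{lemma}\label{lem:read}
Whatever the other agents and the run-time samples bid, the reading of a best response for value $v$ is within $\eta$ of $v$.
\end{lemma}

\begin{proof}
Fix the base bid $B$ of the best response. Let $Y=Y(B)$, and let $A$ be the interim allocation with tag $0$. Only the agent's own test makes her service depend on her tag. So $X=A+\lambda t$ for all-pay, and $X=A+\lambda tY$ for winner-pays-bid.

For all-pay, put $w=v$. The derivative of utility in $t$ is $\lambda(w-t)$. For winner-pays-bid, put $w=v-B$, which lies in $[0,1]$ by Lemma~\ref{lem:br}. The utility is $(w-\lambda t^2/2)(A+\lambda tY)$, with derivative
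\[
\lambda Y\big(w-tA/Y-3\lambda t^2/2\big).
\]
Since $|A/Y-1|\le n\lambda/\eta$, the last factor is within $\eta/2$ of $w-t$. In both formats, if $|t-w|>\eta$, then moving the tag one step toward $w$ is a strict improvement.
\end{proof}

\subsection{Forecasts}

A base bid can carry further information. Let $Z\in[0,1]^N$ be a random vector that the mechanism observes and that is independent of agent $i$'s bid. To \emph{ask $i$ for a forecast of $Z$}, split each of her base bids into variants indexed by the points $e$ of a finite grid in $[0,1]^N$. The variants differ by distinct small \emph{offsets}, one of which is $0$. Add to the base rule a \emph{scoring branch} of probability $\eta$, which outputs $x^{i+}$ with probability $1-\|e-Z\|_2^2/N$ and $x^{i-}$ otherwise.

\begin{lemma}\label{lem:forecast}
Suppose an agent's forecast affects her own service only through her scoring branch. For every $\xi>0$, the grid and the offsets can be chosen so that all offsets are below $\xi$, and every best response for a value $v\ge\eta$ has $\|e-\E Z\|_2\le\xi$.
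\end{lemma}

\begin{proof}
Take a grid of covering radius $\xi/2$, and offsets below a number $o<\xi$. Then $\lambda\le o\eta^2/(6n)$. Switching from $e$ to the grid point nearest $\E Z$ raises $Y$ by at least $(\eta/N)(\|e-\E Z\|_2^2-\xi^2/4)$, and raises the bid by less than $o$. By Lemma~\ref{lem:br}, this gain is at most $2o/\eta^2+2n\lambda\le3o/\eta^2$. It suffices to take $o\le\xi^2\eta^3/(4N)$.
\end{proof}

\section{Sample Complexity with Run-Time Samples}\label{sec:run}

In this section we combine terraces with ranking. Readings do not depend on the equilibrium except by $\eta$, so the mechanism can compute its surrogate values from its own run-time samples.

\subsection{Matching the Truthful Rate}

\begin{theorem}\label{thm:truthfulrate}
In every environment there are winner-pays-bid and all-pay mechanisms that satisfy C1--C3 with $\md=0$ and $\mr=O(nk^2\eps^{-2}L^2)$. Their bid sets have size polynomial in $n$ and $1/\eps$.
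\end{theorem}

We call the multiples of $\eta^3$ in $[0,2]$ \emph{levels}, and we rank agents by level. For a level $\ell$ and a given population, let $I_\ell$ be the interval from $\Pr[\text{level}>\ell]$ to $\Pr[\text{level}\ge\ell]$. Agents who share a level are tied, and the next lemma shows that such ties cost little.

\begin{lemma}\label{lem:pool}
Consider a terraced mechanism whose base bids are levels, possibly plus offsets below $\eta^3$. Fix an equilibrium and an agent. Let $y$ be nonincreasing and $T$-Lipschitz. Suppose that for every level $\ell$, each bid of that level has allocation within $\zeta$ of the average of $y$ on $I_\ell$. Then for almost every $q$ with $v(q)>\eta$,
\[
|X(b(q))-y(q)|\le\zeta+2\sqrt{T(\zeta+\eta)}.
\]
\end{lemma}

\begin{proof}
Let $\ell\le1$ be the level of $b(q)$, so that $q\in I_\ell$. We may assume $I_\ell$ has positive length. The bid $\ell+\eta^3$ has allocation at least $\max_{I_\ell}y-\zeta$. By Lemma~\ref{lem:br}, this exceeds $X(b(q))$ by at most $2\eta$. So the maximum of $y$ on $I_\ell$ exceeds its average by at most $2(\zeta+\eta)$. If $y$ falls by $d$ across $I_\ell$, the Lipschitz condition forces this excess to be at least $d^2/(2T)$. Hence $d\le2\sqrt{T(\zeta+\eta)}$.
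\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:truthfulrate}]
Use the parameters \eqref{eq:params}, and let $\eta$ be a small constant times $\eps^2/(n^3T)$. The base bids are the levels. For each $i$, with probability $\eta$, the base rule outputs $x^{i+}$. With the remaining probability it does the following.
\begin{enumerate}[1.]
\item Draw $m=O(a^{-2}L)$ run-time samples. Let $s_i^j$ be the reading at angle $\theta_j+2a$ in population $i$, reduced by $2\eta$ and truncated at $0$. If $\theta_j+2a>\pi/2$, let $s_i^j=0$.
\item Draw $T-1$ further samples, and run the SRM of these proxies on the levels.
\end{enumerate}
The current tags are not used, so this is a valid base rule.

Fix an equilibrium. We use only that readings are within $2\eta$ of values, which implies the same for the sorted readings and the sorted values. By Lemma~\ref{lem:conc}(b), with probability $1-\eps/(8k)$ we have
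\[
V_i(\theta_j+3a)-4\eta\le s_i^j\le V_i(\theta_j+a)\qquad\text{for all $i$ and $j$},
\]
and then the proxies are $(a,\beta)$-accurate. Let $y_i$ be the nominal rule averaged over the proxies. By Lemma~\ref{lem:rep}, the rules $y_i$ have total nominal performance at least $\OPT(F)-3\eps/8$.

The other agents' ranks are uniform and independent of the proxies. Under uniform tie-breaking, a bid of level $\ell$ is ranked like a uniform quantile from $I_\ell$. So Lemma~\ref{lem:pool} applies with $\zeta=4n\eta$, which leaves room to spare. By Lemma~\ref{lem:nominal}, the actual performance falls short of the nominal one by $O(n\sqrt{Tn\eta})\le\eps/8$. The total loss is at most $\eps/2$, and each agent has $O(\eta^{-4})$ bids.
\end{proof}

\subsection{The Optimal Rate}

With forecasts, a single sampled bid can stand in for all the samples above. The only obstacle is that an agent with negligible value has no reason to forecast well.

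\begin{theorem}\label{thm:optimal}
In every environment there are winner-pays-bid and all-pay mechanisms with finite bid sets that satisfy C1--C3 with $\md=0$ and $\mr=\lceil1/\eps\rceil$.
\end{theorem}

\begin{proof}
Call the level and the tag of a bid its \emph{summary}. The previous mechanism uses only summaries. Ask each agent for a forecast of the vector $Z$ that indicates the summaries in the first run-time sample. Then $\E Z$ lists the $n$ distributions of summaries. Take the accuracy $\xi$ below $\eta^3$. Readings computed from summaries, which ignore the offsets, are then within $2\eta$ of values.

Draw $M=\lceil1/\eps\rceil$ run-time samples, and find the first bid in them whose reading is at least $3\eta$. Its maker has value at least $\eta$, so Lemma~\ref{lem:forecast} applies to her forecast. Project this forecast onto the set of lists of distributions, and use it to simulate the $m+T-1$ samples for steps 1 and 2 above. For small enough $\xi$, the simulated samples are within total variation $\eta$ of true ones. If there is no such bid, output a fixed feasible allocation in place of steps 1 and 2.

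Let $\pi$ be the probability that there is no such bid. The previous analysis applies with $y_i$ replaced by $(1-\pi)y_i$ plus a nonnegative constant. The value $\zeta=4n\eta$ covers the scoring branches and the simulation error. The loss is thus at most $\eps/2+\pi\,\OPT(F)$.

Let $p=\sum_i\Pr[v_i\ge5\eta]$. Then $\pi\le e^{-pM}$ and $\OPT(F)\le p+5n\eta$. Since $pe^{-pM}\le1/(eM)$, the loss is at most $\eps/2+\eps/e+5n\eta\le\eps$.
\end{proof}

This rate cannot be improved. The following bounds are proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Consider revenue, a single agent, and $\eps\le1/12$. Every family of winner-pays-bid or all-pay mechanisms with finite bid sets that satisfies C1--C3 has $\md+\mr\ge1/(96\eps)$. If $\mr=0$, then $\md=\Omega(\eps^{-2})$.
\end{theorem}

\section{Sample Complexity without Run-Time Samples}\label{sec:norun}

In this section we show that downward-closed environments need no run-time samples, and that general environments do.

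\begin{theorem}\label{thm:norun}
In every downward-closed environment there are families of winner-pays-bid and all-pay mechanisms with finite bid sets that satisfy C1--C3 with $\mr=0$ and $\md=O(n^3k^2\eps^{-5}\ln\frac n{\eps\delta})$.
\end{theorem}

Each agent will pay for a \emph{claim} about her value. She is served if her claim wins against the \emph{readings} of the others. Claims are slightly overpriced, so they stay below the readings, and downward closure then makes the outcome feasible. We first define the mechanism, then analyze its equilibria, and finally learn its parameters.

\subsection{Claim Mechanisms}

Parameters are chosen afresh in this section. For a small absolute constant $c_0$, let
\[
\alpha=\frac1{\lceil k/(c_0\eps)\rceil},\qquad\kappa=\frac{k\alpha}n,\qquad
d=\alpha\kappa^{3/2},\qquad\gamma=64d^2,\qquad\sigma=\alpha\kappa^2 .
\]
Let $\rho=1/\lceil4/(\alpha\sigma\gamma)\rceil$. Choose $\eta$ so that $\zeta=n\eta/\alpha$ is smaller than $\rho\sigma\gamma$ by a large constant factor, and let $\mu=1-n\gamma-n\eta$. We take $x^{i+}$ to serve only $i$, and $x^{i-}$ to serve no one.

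\paragraph{Rounding}
Let $\Gamma=\{0,\alpha,\dots,1-\alpha\}$. For $U$ uniform on $[0,1)$, define the random rounding
\[
[z]=\alpha\max\{0,\lfloor z/\alpha+U\rfloor-1\}\in\Gamma .
\]
Each agent has her own independent $U$. The rounding is nondecreasing in $z$, lies in $[z-2\alpha,z]$, and is $0$ when $z<\alpha$. Also $\Pr[[z]\ne[z']]\le|z-z'|/\alpha$. For $l\ge1$, the probability that $[z]\ge l\alpha$ is the ramp
\[
h_l(z)=\min\{1,(z/\alpha-l)_+\}.
\]

\paragraph{Targets and Prices}
A \emph{target} is a monotone rule $f$ on $\Gamma^n$ whose thresholds, which lie in $\Gamma\cup\{\infty\}$, satisfy
\begin{equation}\label{eq:target}
\alpha\le\tau_i(0,\dots,0)\le\tau_i(z_{-i})\qquad\text{for all $i$ and $z_{-i}$.}
\end{equation}
For a product distribution $D$ on $\Gamma^n$ and an agent $i$, let
\[
w_l=\mu\Pr\nolimits_D[\tau_i=l\alpha],\qquad g=\sum\nolimits_lw_lh_l .
\]
Thus $g(z)=\mu\Pr[[z]\ge\tau_i]$ and $0\le g'\le1/\alpha$.

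The designer does not know $g$. The parameters of the mechanism are a target and, for each agent, two nonnegative piecewise linear estimates $\bar g$ and $\underline g$, with $\bar g$ nondecreasing. The estimates are \emph{valid for $D$} if
\begin{equation}\label{eq:valid}
g'\le\bar g'\le g'+4d\sqrt{g'/\alpha}+4d^2/\alpha,\qquad
g-4d\sqrt g\le\underline g\le g .
\end{equation}
The \emph{price} $B(c)$ of a claim $c\in[0,1]$ is defined by $B(0)=0$ and
\[
B'(c)=c\,\bar g'(c)+\sigma\quad\text{(all-pay)},\qquad
B'(c)=\frac{(c-B(c))\,\bar g'(c)}{\gamma+\underline g(c)}+\sigma\quad\text{(winner-pays-bid)}.
\]
In the second case $0\le B(c)\le c$, because $c-B$ has derivative $1-\sigma>0$ wherever it vanishes. So $B'\ge\sigma$ in both cases.

\begin{definition}
The \emph{claim mechanism} is the terraced mechanism with the following base rule. The base bids of an agent are the prices of the claims $c\in\{0,\rho,\dots,1\}$. Agent $i$ \emph{overclaims} if $c_i>\hat v_i$, and she is \emph{audible} if $\hat v_i\ge\alpha$. Each agent $j$ is asked for a forecast $(e_{ji})_{i\ne j}$ of which other agents overclaim, with accuracy $\xi=\eta^2$.

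For each $j$, the rule serves $j$ alone with probability $\gamma$ and runs her scoring branch with probability $\eta$. With the remaining probability $\mu$, it serves each agent $i$ for whom all three of the following hold.
\begin{enumerate}[1.]
\item $[c_i]\ge\tau_i([\hat v_{-i}])$.
\item No other agent overclaims.
\item Agent $i$ is not \emph{vetoed}. A veto occurs independently, with probability equal to the largest $\min\{1,e_{ji}/\eta\}$ over audible $j\ne i$, or $0$ if there is no such $j$.
\end{enumerate}
\end{definition}

The outcome is feasible. If no one overclaims, then by monotonicity the agents served are among the winners of $f([\hat v])$. Otherwise at most one agent is served. Under the base rule, an agent's service does not depend on her tag, and it depends on her forecast only through her scoring branch. Lemmas~\ref{lem:read} and~\ref{lem:forecast} therefore apply, for every choice of the parameters.

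\subsection{Equilibria of Claim Mechanisms}

Call $D$ \emph{faithful} if each $D_i$ is within total variation $2\eta/\alpha$ of the law of $[v_i]$. Throughout this subsection, the estimates are valid for a faithful $D$. By Lemma~\ref{lem:read}, in any equilibrium the law of $[\hat v]$ is within $O(\zeta)$ of $D$.

\begin{lemma}\label{lem:over}
In every equilibrium, overclaiming has probability zero, and every bid with claim $c$ has allocation within $O(\zeta)$ of $\gamma+g(c)$.
\end{lemma}

\begin{proof}
Let $p_j$ be the probability that $j$ overclaims. Fix an agent $i$ for whom
\[
\text{(I)}\quad p_i\ge\eta\qquad\text{or}\qquad\text{(II)}\quad p_j<\eta\ \text{ for all }j .
\]
We show that $p_i=0$. This rules out (I) for every agent, so (II) holds, and then every $p_i$ is zero.

Let $e=\min\{1,p_i/\eta\}$ and $l_0\alpha=\tau_i(0,\dots,0)$, with $h_\infty=w_\infty=0$. If another agent is audible, then by Lemma~\ref{lem:forecast} the probability of a veto is within $\eta$ of $e$. If none is, then there is no veto and the threshold is $l_0\alpha$. In case (I) we have $e=1$. In case (II), condition 2 fails with probability at most $n\eta$. In both cases there is $\nu\in[0,w_{l_0}]$ such that every bid with claim $c$ has allocation within $O(\zeta)$ of
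\[
\tilde Y(c)=\gamma+(1-e)\,g(c)+e\,\nu\,h_{l_0}(c).
\]

We claim that
\begin{equation}\label{eq:ratio}
\tilde Y'\le g'\qquad\text{and}\qquad\tilde Y'/\tilde Y\le g'/(\gamma+g).
\end{equation}
By \eqref{eq:target}, $w_l=0$ for $l<l_0$, so both derivatives vanish before ramp $l_0$. On that ramp, $\tilde Y=\gamma+wh_{l_0}$ for some $w\le w_{l_0}$, and $w/(\gamma+wh_{l_0})$ increases with $w$. After it, $\tilde Y'=(1-e)g'$ and $\tilde Y\ge(1-e)(\gamma+g)$. This proves \eqref{eq:ratio}.

Up to $O(\zeta)$, the utility of claim $c$ for value $v$ is $\tilde U=v\tilde Y-B$ (all-pay) or $\tilde U=(v-B)\tilde Y$ (winner-pays-bid). By \eqref{eq:valid} and \eqref{eq:ratio}, we have $B'\ge c\tilde Y'+\sigma$ in the first case and $B'\tilde Y\ge(c-B)\tilde Y'+\sigma\gamma$ in the second. In both,
\[
\tilde U'(c)\le(v-c)\tilde Y'(c)-\sigma\gamma .
\]
For $c\ge v-2\rho$ this is at most $2\rho/\alpha-\sigma\gamma\le-\sigma\gamma/2$. An overclaiming best response would have $c>\hat v\ge\max\{0,v-\eta\}$. Lowering its claim by $\rho$ would gain at least $\rho\sigma\gamma/2-O(\zeta)>0$. So $p_i=0$.

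Finally, $p_i=0$ gives $e=0$, and hence $\tilde Y=\gamma+g$.
\end{proof}

Forecasts serve here only as a deterrent, since the events forecast never occur in equilibrium. The all-pay proof uses only the first inequality of \eqref{eq:ratio}, which condition 2 cannot violate. For that format, forecasts and vetoes can be omitted.

It remains to check that overpricing does not push claims too low. The next lemma is proved in Appendix~\ref{app:under}.

\begin{lemma}\label{lem:under}
In every equilibrium, an agent with value $v$ is served with probability at least $g(v)-O(\kappa)$, and her expected payment is at least $\int_0^vz\,g'(z)\,dz-O(\kappa)$.
\end{lemma}

\begin{lemma}\label{lem:implement}
Every equilibrium has performance at least $\Perf(f,D)-O(c_0\eps)$.
\end{lemma}

\begin{proof}
Taking expectations over the rounding of $v$ and over $\tau_i$ under $D$,
\[
v\,g(v)\ge\mu\,\E\big[[v]\,\mathbf 1([v]\ge\tau_i)\big],\qquad
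\int_0^vz\,g'(z)\,dz\ge\sum\nolimits_ll\alpha\,w_lh_l(v)=\mu\,\E\big[\tau_i\,\mathbf 1([v]\ge\tau_i)\big].
\]
Apply Lemma~\ref{lem:under}, average over $v$, and sum over the agents. Since $D$ is faithful, the performance is at least $\mu\,\Perf(f,D)-O(n\kappa)$. Finally, $n\kappa\le c_0\eps$ and $(1-\mu)k=O(n\kappa)$.
\end{proof}

\subsection{Learning the Parameters}

Suppose the design-time samples come from an equilibrium of any claim mechanism. Let $D_i$ be the law of $[\hat v_i]$ in that equilibrium. By Lemma~\ref{lem:read}, $D_i$ is within $\eta/\alpha$ of the law of $[v_i]$, so $D$ is faithful. Also $[\hat v_i]\ge v_i-3\alpha$, so Lemma~\ref{lem:opt}(b) gives $\OPT(D)\ge\OPT(F)-3c_0\eps$.

Every product distribution $\hat D$ on $\Gamma^n$ has an optimal rule that is a target. To see this, extend $\phi_i$ to $\Gamma$ by its value at the nearest support point below, or by $-1$ if there is none. Maximize virtual surplus, breaking ties in favor of fewer winners. By downward closure, an agent with $\phi_i\le0$ never wins. Since $\phi_j(0)\le0$ for all $j$, an agent facing only zeros wins exactly when $\phi_i>0$. This gives \eqref{eq:target}.

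\begin{proof}[Proof of Theorem~\ref{thm:norun}]
Use two batches of $O(d^{-2}\ln\frac n{\alpha\delta})$ rounded readings. This is the stated $\md$. By Lemma~\ref{lem:conc}(a) and \eqref{eq:angle}, one batch estimates the square roots of any $O(n/\alpha)$ fixed probabilities to within $d$, with probability $1-\delta/2$.

Let $\hat D$ be the product of the empirical marginals of the first batch, and let $f$ be an optimal target for $\hat D$. Each pair of marginals has affinity at least $1-d^2/(2\alpha)$. So $k\,\TV(D,\hat D)\le kd\sqrt{n/\alpha}\le c_0\eps$, and $\Perf(f,D)\ge\OPT(D)-2c_0\eps$.

From the second batch, form for each agent the empirical estimates $\hat w_l$ of $w_l$ and $\hat g_l$ of $g(l\alpha)=\mu\Pr[\tau_i<l\alpha]$. Set
\[
\bar g=\sum\nolimits_l\big(\sqrt{\hat w_l}+d\big)^2h_l,\qquad
\underline g(l\alpha)=\big(\sqrt{\hat g_l}-d\big)_+^2,
\]
and interpolate $\underline g$ linearly. Then \eqref{eq:valid} holds. For its lower bound on $\underline g$ between grid points, note that $u-4d\sqrt u$ is convex in $u$. By Lemma~\ref{lem:implement}, the total loss is $O(c_0\eps)$, which is at most $\eps$ for small $c_0$.
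\end{proof}

If the agents may forecast the prior as well, the dependence on $\eps$ drops to the lower bound of Theorem~\ref{thm:lower}.

\begin{theorem}\label{thm:norunopt}
In every downward-closed environment there are families of winner-pays-bid and all-pay mechanisms with finite bid sets that satisfy C1--C3 with $\mr=0$ and $\md=O(\eps^{-2}\ln(n/\delta))$.
\end{theorem}

\begin{proof}
Extend each agent's forecast to the indicators of the other agents' rounded readings, and take $\xi$ sufficiently small. The analysis of equilibria is unchanged.

Suppose the samples contain audible bids from two different populations. Their forecasts give a product distribution $\hat D$ with every $\TV(\hat D_i,D_i)\le\eta/\alpha$. Then $\hat D$ is faithful, and $\OPT(\hat D)\ge\OPT(D)-k\zeta$. Select an optimal target for $\hat D$, with $\bar g=\underline g=g$ computed from $\hat D$.

Otherwise, choose $i$ so that no other population has an audible sample. Except on an event of probability $\delta/2$, this implies
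\[
\sum\nolimits_{j\ne i}\Pr[\hat v_j\ge\alpha]\le\ln(2n/\delta)/\md\le c_0\eps .
\]
So $\OPT(D)$ exceeds the performance of the best posted price to $i$ by at most $c_0\eps$. Let $f$ serve only $i$, at the positive price in $\Gamma$ that is best on her sampled rounded readings. By the Dvoretzky--Kiefer--Wolfowitz inequality and a union bound over $i$, this loses a further $O(c_0\eps)$ with probability $1-\delta/2$. The thresholds of $f$ are constants, so $f$ is a target and $g$ is known exactly.

In both cases Lemma~\ref{lem:implement} finishes the proof.
\end{proof}

\subsection{General Environments}

In a \emph{public project}, either all agents are served or none is. If all values are at least $1/2$, a truthful mechanism earns $n/2$ by requiring everyone to accept the price $1/2$.

\begin{theorem}\label{thm:impossible}
Consider a public project with any value distributions supported in $[1/2,1]$. Every all-pay mechanism with finite bid sets and no run-time samples has an equilibrium with revenue at most $1$. Hence for $n\ge3$, no number of design-time samples achieves C3 for revenue.
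\end{theorem}

\begin{proof}
Let $x(b)$ be the probability that the project is built on bid profile $b$. For a profile of mixed strategies, define
\[
\Phi=\E[x(b)]-\sum\nolimits_i\E[b_i/v_i].
\]
This is a continuous function of the finitely many numbers $\Pr[b_i=b]$ and $\E[\mathbf 1(b_i=b)/v_i]$. These range over a compact set, by weak$^*$ compactness of the mixed strategies. So $\Phi$ has a maximizer.

The strategy of agent $i$ enters $\Phi$ only through $\E[(v_iX_i(b_i)-b_i)/v_i]$. At a maximizer, almost every type therefore best responds, so the maximizer is an equilibrium. When everyone bids zero, $\Phi\ge0$. At the maximizer, then,
\[
\sum\nolimits_i\E[b_i]\le\sum\nolimits_i\E[b_i/v_i]\le\E[x(b)]\le1.\qedhere
\]
\end{proof}

For infinite bid sets, near-maximizers of $\Phi$ give arbitrarily accurate ex ante approximate equilibria with revenue at most $1+o(1)$. By contrast, Theorem~\ref{thm:truthfulrate} comes within $\eps$ of the optimum in every equilibrium of the same environment.

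Two questions remain open. We do not know whether general environments also need run-time samples for welfare, or for the winner-pays-bid format. We also do not know whether the bound of Theorem~\ref{thm:norun} can be brought down to the truthful rate without forecasts of the prior.

\appendix

\section{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:opt}]
Part (a) holds because the objective lies in $[0,k]$. For (b), let $f$ be monotone, and draw a uniform seed in $(0,1)$ for each agent. Each support point $z$ of $D_i$ occupies an interval of quantiles. Let $q$ be the point of that interval at the relative position given by the seed, and map $z$ to $v_i(q)$. Map any other value as the nearest support point below it, or to $0$ if there is none.

For fixed seeds this map is nondecreasing, so applying $f$ to the images gives a monotone rule. The image of $z$ is at most $z+\beta$. Hence each winner's value and threshold in the new rule are at least those in $f$, minus $\beta$. Over the seeds and $D$, the images have law $F$. So some choice of seeds has performance at least $\Perf(f,F)-k\beta$.
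\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Two Bernoulli distributions whose means differ by $d$ in angle have affinity $\cos d$. Their Kullback--Leibler divergence is therefore at least $-2\ln\cos d\ge d^2$, and (a) is the Chernoff bound.

For (b), the $l$th smallest quantile is at most $q$ exactly when at least $l$ samples are. By (a), its angle is within $d/2$ of $\omega(l/m)$ except with probability $2e^{-md^2/4}$. Take a union bound over $l$. By \eqref{eq:angle}, the position $l$ used for angle $\theta$ has $|\omega(l/m)-\theta|\le\arcsin(m^{-1/2})\le d/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:br}]
A bid above $v$ has negative utility, so $b\le v$. Let $b^*$ be a best response for $v^*>v$. Adding the two incentive constraints gives $X(b^*)\ge X(b)$. If $b^*<b$, then an agent with value $v$ strictly prefers $b^*$ in either format, a contradiction.

For the last claim, the all-pay incentive constraint is $v(X(b')-X(b))\le b'-b$. The winner-pays-bid constraint rearranges to
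\[
(v-b)(X(b')-X(b))\le(b'-b)X(b'),
\]
and $v-b\ge(v-b)X(b)\ge vX(0)\ge\gamma v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nominal}]
The contribution to welfare is at least $\Wel_i(y)-\xi-\eta$. Let $u(z)$ be the optimal utility at value $z$. It is convex and $1$-Lipschitz, $u(0)=0$, and $X(b(q))$ is a subgradient at $v(q)$.

Let $z>\eta$ be a point of differentiability with $S(z)>0$. For almost every $q<S(z)$ we have $v(q)>z$, and so $u'(z)\le X(b(q))\le y(q)+\xi$. Letting $q$ rise to $S(z)$ gives $u'(z)\le y(S(z))+\xi$. The expected utility is thus
\[
\int_0^1S(z)u'(z)\,dz\le\int_0^1S(z)\,y(S(z))\,dz+\xi+\eta .
\]
Revenue is welfare minus utility.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Let $p=12\eps$ and $m=\md+\mr$, and suppose that $mp<1/8$. For $v\in\{1/2,1\}$, let $F^v$ have value $v$ with probability $p$ and value $0$ otherwise, so that $\OPT(F^v)=pv$. Bidding $0$ is always a best response for value $0$. Every mechanism thus has an equilibrium in which that type bids $0$, and we consider only such equilibria.

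Under each distribution, the design-time samples are all zero with probability greater than $7/8$. On this input, the designer must therefore select a mechanism satisfying C3 for $F^v$ with probability greater than $1/2$. Some mechanism consequently satisfies C3 for both distributions. Let $X^v$ be its interim allocation rule under $F^v$. Each $X^v$ is within $mp$ of the rule obtained when all run-time samples are zero, so $|X^1-X^{1/2}|<1/4$.

Under $F^{1/2}$, some best response $b$ of the positive type has expected payment at least $1/2-\eps/p=5/12$. Its utility is nonnegative, so $X^{1/2}(b)\ge5/6$ and $b\le1/2$. Under $F^1$, the same bid gives the positive type utility greater than $5/6-1/4-1/2=1/12$. The revenue is then less than $11p/12=p-\eps$, a contradiction. Hence $m\ge1/(96\eps)$.

Now let $\mr=0$. A lone agent's best response can be taken to be a fixed function of her value, so bid samples can be simulated from value samples. Let the value be $1$ with probability $p=1/2\pm3\eps$, and $1/2$ otherwise. If the selected mechanism serves value $1/2$ with probability $x$, then the incentive constraints bound its revenue by $x/2+(1-x)p$. So C3 forces $x\le1/3$ for the larger $p$, and $x\ge2/3$ for the smaller. The designer therefore distinguishes two coins whose biases differ by $6\eps$, which takes $\Omega(\eps^{-2})$ samples. \qed

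\section{Proof of Lemma~\ref{lem:under}}\label{app:under}

Let $Y=\gamma+g$. Let $P=B$ for all-pay and $P=BY$ for winner-pays-bid. By Lemma~\ref{lem:over}, a bid with claim $c$ has allocation $Y(c)$ and expected payment $P(c)$, up to $O(\zeta)$. Write $P'(z)=zg'(z)+E(z)$. Then
\[
E=z(\bar g'-g')+\sigma\quad\text{(all-pay)},\qquad
E=(z-B)\Big(\frac{\bar g'\,Y}{\gamma+\underline g}-g'\Big)+\sigma Y\quad\text{(winner-pays-bid)}.
\]
We have $\gamma+\underline g\ge Y-4d\sqrt Y$ and $\sqrt Y\ge8d$. Hence $1\le Y/(\gamma+\underline g)\le1+8d/\sqrt Y\le2$. By \eqref{eq:valid}, in both formats
\begin{equation}\label{eq:err}
0\le E\le8d\sqrt{g'/\alpha}+8d^2/\alpha+8d\,g'/\sqrt Y+\sigma .
\end{equation}

Let $c$ be the claim of a best response for $v$, and let $\Delta=(g(v)-g(c))_+$. Since $E\ge0$,
\[
P(c)\ge\int_0^cz\,g'(z)\,dz\ge\int_0^vz\,g'(z)\,dz-\Delta .
\]
It therefore suffices to prove $\Delta=O(\kappa)$, and we may assume $c<v$.

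The function $U=vY-P$ has derivative $(v-z)g'(z)-E(z)\le(v-z)/\alpha$ for $z\le v$. Comparing $c$ with the largest available claim that is at most $v$ gives $U(v)-U(c)\le\rho^2/\alpha+O(\zeta)\le\sigma$. That is,
\begin{equation}\label{eq:opt}
I:=\int_c^v(v-z)g'(z)\,dz\le\int_c^vE(z)\,dz+\sigma .
\end{equation}

Let $s=v-z+\alpha\kappa$, so that $s\le2$. By the inequality of arithmetic and geometric means, the first two terms of \eqref{eq:err} sum to at most $sg'/2+48d^2/(\alpha s)$. The third integrates to $16d\big(\sqrt{Y(v)}-\sqrt{Y(c)}\big)\le16d\sqrt\Delta$. Substituting in \eqref{eq:opt},
\[
\frac I2\le\frac{\alpha\kappa\Delta}2+\frac{48d^2}\alpha\ln\frac2{\alpha\kappa}+16d\sqrt\Delta+2\sigma .
\]
On the other hand, $g'\le1/\alpha$ implies $I\ge\alpha\Delta^2/2$. Divide by $\alpha$, and recall that $d=\alpha\kappa^{3/2}$, $\sigma=\alpha\kappa^2$ and $\alpha\ge\kappa$. We obtain
\[
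\Delta^2/4\le\kappa\Delta/2+16\kappa^{3/2}\sqrt\Delta+O(\kappa^2),
\]
and so $\Delta=O(\kappa)$. \qed

\end{document}
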